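# The Parikh functions of sparse multiple context-free languages are piecewise quasi-polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $L$ be a multiple context-free language, possibly with a semi-linear constraint on its derivations, and let $f_L:\mathbb N^t\to\mathbb N$ be its Parikh function. We prove that either $L$ has exponential growth, or $L$ is bounded and $f_L$ is a piecewise quasi-polynomial with an $\mathbb N$-rational generating series. One can decide which case holds, and compute $f_L$ in the second. We then remove the hypothesis of sparseness. For every such $L$ we construct a Presburger definable map $h$ such that $f_L$ is piecewise quasi-polynomial wherever $h$ is bounded, and $f_L(x)$ is at least exponential in $h(x)$ at every Parikh vector $x$ of $L$.

## 1 Introduction

Fix an alphabet $A=\{a_1,\dots,a_t\}$. The *Parikh vector* $\psi(w)\in\mathbb N^t$ of a word $w$ records how often each letter occurs in $w$. The *Parikh function* of a language $L$ is
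$$f_L(x)=\operatorname{Card}\{w\in L\mid \psi(w)=x\}.$$
Let $g_L(n)$ be the number of words of $L$ of length at most $n$. The language is *sparse* if $g_L$ is bounded by a polynomial. It has *exponential growth* if $g_L(n)\ge\gamma^n$ for some $\gamma>1$ and all large $n$. It is *bounded* if $L\subseteq u_1^*\cdots u_k^*$ for some words $u_i$.

A *quasi-polynomial* is a map on $\mathbb N^t$ that, for some $d\geq1$, is given by a rational polynomial on each residue class modulo $d\mathbb Z^t$. A finite family of integer affine forms divides $\mathbb N^t$ into *regions*, according to the signs ($+$, $0$, $-$) of the forms. A map is a *piecewise quasi-polynomial* if, for some such family, it agrees with a quasi-polynomial on each region.

D'Alessandro, Intrigila and Varricchio [9] proved that the Parikh function of a sparse context-free language is a computable piecewise quasi-polynomial with a rational generating series (see Remark 2 on the shape of the regions). Their argument has two parts: a sparse language is bounded, and the words of a bounded language can be counted. The second part is now known to need only semi-linearity [6, 8, 24]. The first depends on the class of languages. For context-free languages it is classical, as is the absence of intermediate growth [5, 14, 18]. Baumann et al. [4] extended both facts to pushdown automata with reversal-bounded counters. The most general result known to us is that of Anand, Schmitz, Schütze and Zetzsche [2], for *concatenative amalgamation systems*.

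These results do not cover the *multiple context-free languages* of Seki, Matsumura, Fujii and Kasami [22]. This class contains the tree-adjoining languages, and it is exactly the class of languages of MSO-definable systems of bounded special treewidth [1]. In an amalgamation system, amalgamating a run with itself over one of finitely many minimal runs pumps every long word at a bounded number of places. By a theorem of Kanazawa et al. [16], some multiple context-free languages admit no such pumping.

In this paper we consider the class $\mathcal M$ of languages generated by multiple context-free grammars with a semi-linear constraint on the number of uses of the rules. It contains all multiple context-free languages and all the languages treated in [4]. We prove (Theorems 5 and 6) that, for $L\in\mathcal M$,
$$
\begin{aligned}
L\text{ is not of exponential growth}&\iff L\text{ is sparse}\iff L\text{ is bounded}\\
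&\iff f_L\text{ is a piecewise quasi-polynomial.}
\end{aligned}
$$
These conditions are decidable. When they hold, $f_L$ and its rational generating series can be computed.

We then describe $f_L$ for every $L\in\mathcal M$, sparse or not (Theorem 7). We construct constants $p,c$ and a map $h:\psi(L)\to\mathbb N$ with semi-linear graph such that, writing $|x|=x_1+\dots+x_t$,
$$2^{\lfloor h(x)/c\rfloor}\ \le\ f_L(x)\ \le\ t^p\,(t|x|+1)^{h(x)}\qquad\text{for all }x\in\psi(L),$$
and such that $f_L$ is piecewise quasi-polynomial on each set $\{h\le r\}$. The sparse languages are those for which $h$ is bounded. To our knowledge, this pointwise estimate is new even for context-free languages.

The main tool is an alternative for arbitrary semigroups of substitutions, proved in Section 2. In dimension one it is the commutation argument of Ginsburg and Spanier [11], also used in [2]. We borrow two further ideas. Passing to idempotent flows is familiar from the theory of two-way transducers (see [3]). Well-quasi-orders on derivations are used as in [2, 19]. The final counting step follows [9]. We make no claim on the complexity of our algorithms.

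## 2 On semigroups of substitutions

This section contains the combinatorial tool of the paper. We use two standard facts [20]. Two commuting words are powers of a common word. Two non-commuting words $u,v$ form a code, so that $\{u,v\}^n$ has $2^n$ elements.

**Definition 1** *Let $p\ge1$. A $p$-defect of a word $w$ is a position $i$, with $p<i\le|w|$, whose letter differs from the letter in position $i-p$. The number of $p$-defects of $w$ is denoted $\delta_p(w)$.*

For all words $w,w_1,\dots,w_m$ and all $m\geq 1$ one has
$$\sum_i\delta_p(w_i)\le\delta_p(w_1\cdots w_m)\le\sum_i\delta_p(w_i)+(m-1)p,\qquad \delta_{mp}(w)\le m\,\delta_p(w).\tag{1}$$
For the last inequality, note that if $i$ is an $mp$-defect, then one of $i,i-p,\dots,i-(m-1)p$ is a $p$-defect.

**Lemma 1** *A language $L$ is bounded if and only if $\delta_p$ is bounded on $L$ for some $p$.*

*Proof.* Suppose $L\subseteq u_1^*\cdots u_k^*$ with the $u_i$ nonempty, and take $p=|u_1|\cdots|u_k|$. A power of $u_i$ has no $p$-defect, so $\delta_p\le kp$ on $L$ by (1).

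Conversely, suppose $\delta_p\le r$ on $L$. Let $W$ be the product, in any order, of the sets $v^*$ with $1\le|v|\le p$. A word without $p$-defects has the form $v^jv'$ with $|v|=p$ and $|v'|<p$, so it lies in $W^2$. Cutting each word of $L$ before each of its defects gives $L\subseteq W^{2r+2}$. □

**Definition 2** *A* pattern *in a finite set of variables is a tuple of words, over $A$ and the variables, in which each variable occurs exactly once. Cutting the components at the variables leaves words of $A^*$, possibly empty, called the* blocks *of the pattern. Erasing the letters of $A$ leaves its* frame. *A* substitution of dimension $k$ *is a pattern $\sigma=(\sigma_1,\dots,\sigma_k)$ in the variables $y_1,\dots,y_k$.*

A pattern with $d$ components and $k$ variables has $d+k$ blocks.

The substitutions of dimension $k$ form a monoid: $\sigma\tau$ is obtained from $\sigma$ by replacing each $y_j$ with $\tau_j$. Every block of $\sigma$ is a factor of a block of $\sigma\tau$.

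The *flow* of $\sigma$ is the map $\pi_\sigma$ of $\{1,\dots,k\}$ into itself such that $\pi_\sigma(j)=i$ when $y_j$ occurs in $\sigma_i$. Since $\pi_{\sigma\tau}=\pi_\sigma\circ\pi_\tau$, every substitution has a positive power with idempotent flow.

Let $\pi$ be idempotent, so that its image is its set of fixed points, and let $\sigma$ have flow $\pi$. If $j$ is not fixed, then $\sigma_j\in A^*$. If $i$ is fixed, then
$$\sigma_i=\alpha_i\,y_i\,\beta_i,$$
and every variable of $\alpha_i\beta_i$ has a non-fixed index. For a second substitution $\tau$ of flow $\pi$, let
$$\mathrm{left}_i(\sigma,\tau),\ \mathrm{right}_i(\sigma,\tau)\in A^*$$
be the words obtained from $\alpha_i$ and $\beta_i$ by replacing each $y_j$ with $\tau_j$. We call the maps $\mathrm{left}_i$ and $\mathrm{right}_i$, for $i$ fixed by $\pi$, the *margins* of $\pi$.

**Lemma 2** *Let $\sigma,\sigma^{(0)},\dots,\sigma^{(n)}$ have the same idempotent flow $\pi$.*

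1. *Every block of $\sigma$ is a factor of $m(\sigma,\sigma)$ for some margin $m$.*
2. *If $\pi(i)=i$, the $i$-th component of $\sigma^{(0)}\cdots\sigma^{(n)}$ is $l_1\cdots l_n\,\sigma^{(n)}_i\,r_n\cdots r_1$, where $l_s=\mathrm{left}_i(\sigma^{(s-1)},\sigma^{(s)})$ and $r_s=\mathrm{right}_i(\sigma^{(s-1)},\sigma^{(s)})$.*

*Proof.* If $i$ is fixed, a block of $\sigma_i$ is a factor of $\alpha_i$ or of $\beta_i$. If $j$ is not fixed, the block $\sigma_j$ is substituted for $y_j$ in $\alpha_{\pi(j)}$ or in $\beta_{\pi(j)}$. This proves the first claim.

For the second, put $\rho=\sigma^{(1)}\cdots\sigma^{(n)}$. If $j$ is not fixed, then $\sigma^{(1)}_j$ has no variables, so $\rho_j=\sigma^{(1)}_j$. Hence $(\sigma^{(0)}\rho)_i=l_1\rho_i r_1$, and the claim follows by induction on $n$. □

**Definition 3** *Let $\sigma,\tau$ have the same idempotent flow. The* test pairs *of $(\sigma,\tau)$, one for each margin, are the pairs of words*
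$$\big(\mathrm{left}_i(\sigma,\sigma),\ \ \mathrm{left}_i(\sigma,\tau)\,\mathrm{left}_i(\tau,\tau)\,\mathrm{left}_i(\tau,\sigma)\big),$$
$$\big(\mathrm{right}_i(\sigma,\sigma),\ \ \mathrm{right}_i(\tau,\sigma)\,\mathrm{right}_i(\tau,\tau)\,\mathrm{right}_i(\sigma,\tau)\big).$$
*We call $(\sigma,\tau)$ a* free pair *if the two words of some test pair do not commute.*

**Lemma 3** *Let $(\sigma,\tau)$ be a free pair. For every $n$ there are $2^n$ distinct words, each of which is a factor of a block of a product of at most $3n+1$ terms from $\{\sigma,\tau\}$.*

*Proof.* Let $(u,v)$ be a non-commuting test pair, and let $w=w_1\cdots w_n$ with $w_s\in\{u,v\}$. There are $2^n$ such words. Put $\eta_s=\sigma$ if $w_s=u$, and $\eta_s=\tau\tau\sigma$ if $w_s=v$.

If the test pair comes from $\mathrm{left}_i$, then by Lemma 2 the word $w$ is a prefix of the $i$-th component of $\sigma\eta_1\cdots\eta_n$. If it comes from $\mathrm{right}_i$, then $w$ is a suffix of the $i$-th component of $\sigma\eta_n\cdots\eta_1$. □

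**Theorem 1** *Let $M$ be a semigroup of substitutions of dimension $k$, not necessarily finitely generated. If $M$ contains no free pair, then there is $p\ge1$ such that no block of an element of $M$ has a $p$-defect.*

*Proof.* Consider the pairs $(\pi,m)$ such that $\pi$ is an idempotent flow, $m$ is a margin of $\pi$, and $m(\sigma,\sigma)$ is nonempty for some $\sigma\in M$ of flow $\pi$. There are finitely many of them. For each, choose one such $\sigma=\sigma_{\pi,m}$. Let $p\geq 1$ be a common multiple of the lengths of the words $m(\sigma_{\pi,m},\sigma_{\pi,m})$.

Let $w$ be a nonempty block of some $\rho\in M$, and let $\tau$ be a power of $\rho$ with idempotent flow $\pi$. Then $w$ is a factor of a block of $\tau$. By Lemma 2, it is a factor of $m(\tau,\tau)$ for some margin $m$. In particular $m(\tau,\tau)$ is nonempty, so $\sigma_{\pi,m}$ is defined.

Let $(u,v)$ be the test pair of $(\sigma_{\pi,m},\tau)$ for the margin $m$. By hypothesis $u$ and $v$ commute, so they are powers of a common word. The length of that word divides $|u|$, hence $p$, and therefore $\delta_p(v)=0$. Since $w$ is a factor of $v$, we get $\delta_p(w)=0$. □

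## 3 Preliminaries on multiple context-free languages

### 3.1 Semi-linear sets and partition functions

A subset of $\mathbb N^s$ is *linear* if it has the form $b_0+\mathbb Nb_1+\dots+\mathbb Nb_m$ with $b_i\in\mathbb N^s$. The vectors $b_1,\dots,b_m$ are its *periods*. A *semi-linear* set is a finite union of linear sets. We need the following classical results, all of which are effective.

**Theorem 2**

1. (Ginsburg and Spanier [12]) *The semi-linear sets are the sets definable in Presburger arithmetic.*
2. (Eilenberg and Schützenberger [10], Ito [15]) *Every semi-linear set is a finite disjoint union of linear sets with linearly independent periods.*
3. (Parikh [21]) *For a context-free grammar, the vectors that count the uses of each rule in a complete derivation tree form a semi-linear set.*

**Theorem 3** ([7, 23]; effective form in [9, Theorem 1]) *Let $c_1,\dots,c_m\in\mathbb N^t$ be nonzero. The number of $(n_1,\dots,n_m)\in\mathbb N^m$ with $\sum n_ic_i=x$ is a piecewise quasi-polynomial in $x$, which can be computed from the $c_i$.*

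Write $z^x=z_1^{x_1}\cdots z_t^{x_t}$. Piecewise quasi-polynomials are effectively closed under sums and under translation (with extension by zero). So a map $f$ is a computable piecewise quasi-polynomial whenever $\sum_x f(x)z^x$ is given as a finite sum of fractions
$$\frac{z^{c_0}}{(1-z^{c_1})\cdots(1-z^{c_m})},\qquad c_0\in\mathbb N^t,\quad c_1,\dots,c_m\in\mathbb N^t\setminus\{0\}.\tag{2}$$
Such a sum is an $\mathbb N$-rational series.

### 3.2 Grammars with constraints

**Definition 4** *A* multiple context-free grammar *$G$ has finitely many nonterminals $X$, each with a dimension $d(X)\ge0$, a start nonterminal $S$ of dimension $1$, and a finite family $P$ of rules*
$$X\to g(X_1,\dots,X_m),\qquad m\ge0.$$
*Here $g$ is a pattern with $d(X)$ components in the variables $y_{ij}$, where $1\le i\le m$ and $1\le j\le d(X_i)$.*

A *piece* is a finite ordered tree whose nodes are labelled by rules, as follows. A node labelled by the rule above has *type* $X$ and has $m$ children. Its $i$-th child is either a node of type $X_i$ or a *hole* of type $X_i$. The type of a piece is that of its root. A single hole is also regarded as a piece, with no nodes.

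The *value* $\operatorname{val}Q$ of a piece $Q$ is a pattern, computed from the leaves upwards. A hole of type $Y$ gives a tuple of $d(Y)$ fresh variables. At a node, one replaces $y_{ij}$ in $g$ with the $j$-th component of the value of the $i$-th child. The vector $\#Q\in\mathbb N^P$ counts the nodes of $Q$ with each label.

A *complete tree* is a piece of type $S$ without holes. Its value is a word of $A^*$, whose Parikh vector depends only on the rule counts. We shall use the following fact, which one sees by replacing each block with a new letter and evaluating.

> **(F)** If a complete tree is cut into pieces, its value is a concatenation of the blocks of their values, each used exactly once. The order of the blocks depends only on the frames of these values and on how the pieces are attached to each other.

**Definition 5** *Let $C\subseteq\mathbb N^P$ be semi-linear. A complete tree $T$ is* accepted *if $\#T\in C$. The set of values of the accepted trees is denoted $L(G,C)$, and $\mathcal M$ is the class of all languages $L(G,C)$.*

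**Remark 1** The usual definition also lets a rule omit variables. This gives the same class (Lemma 10 in the Appendix). Thus $C=\mathbb N^P$ gives all multiple context-free languages. Taking all dimensions equal to $1$, and $C$ defined by linear equations, gives the $\mathbb Z$-grammars of [4]. These generate all languages of pushdown automata with reversal-bounded counters [4].

Our finite automata may be nondeterministic, and each transition reads one letter. For a run $\rho$, the vector $\#\rho$ counts the uses of each transition. The next lemma is the usual product construction; its proof is in the Appendix.

**Lemma 4** *Given $G$ and a finite automaton with set of transitions $E$, one can construct a grammar $G'$, with rules $P'$, and a linear map $\mu:\mathbb N^{P'}\to\mathbb N^P\times\mathbb N^E$ such that*
$$\{(\operatorname{val}T',\mu(\#T'))\}=\{(\operatorname{val}T,(\#T,\#\rho))\}.$$
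*Here $T'$ ranges over the complete trees of $G'$, $T$ over those of $G$, and $\rho$ over the successful runs on $\operatorname{val}T$. In particular, the set of these pairs $(\#T,\#\rho)$ is effectively semi-linear.*

## 4 On the Parikh function of sparse multiple context-free languages

In this section $L=L(G,C)$, and $C$ is given as a finite union of linear sets, which we call its *components*. We first cover $L$ by finitely many semigroups of substitutions.

A *loop* of type $X$ is a piece of type $X$ with exactly one hole, also of type $X$. Loops of type $X$ form a monoid, the product placing the second loop in the hole of the first. The map $\operatorname{val}$ is a morphism from this monoid to the substitutions of dimension $d(X)$.

Fix a component $b_0+D$ of $C$, where $D=\mathbb Nb_1+\dots+\mathbb Nb_m$, and a complete tree $T$ with $\#T\in b_0+D$. Let $M_T$ be the set of families $K=(K_v)$, indexed by the nodes of $T$, such that $K_v$ is a loop of the type of $v$ and
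$$\sum_v\#K_v\in D.$$
This set is a monoid under the componentwise product. Let $T[K]$ be the tree obtained by inserting each $K_v$ immediately above $v$. Then $\#T[K]\in b_0+D$, so $T[K]$ is accepted.

Placing the substitutions $\operatorname{val}K_v$ side by side, on disjoint sets of variables, gives a substitution $\operatorname{val}K$. Its dimension $k_T$ depends only on $T$, and $K\mapsto\operatorname{val}K$ is a morphism. By (F),
$$\operatorname{val}T[K]\text{ is a concatenation of the }2k_T\text{ blocks of }\operatorname{val}K\text{ and of }|\operatorname{val}T|\text{ letters.}\tag{3}$$

**Lemma 5** *Among the complete trees with rule counts in $b_0+D$ there are finitely many, $T_1,\dots,T_s$, such that every such tree equals $T_j[K]$ for some $j$ and some $K\in M_{T_j}$.*

*Proof.* For trees without holes, define $T\trianglelefteq T'$ inductively as follows: some subtree $T''$ of $T'$ has the same root label as $T$ and, for each $i$, the $i$-th immediate subtree of $T$ is $\trianglelefteq$ that of $T''$. There are finitely many labels, and a label determines the number of children. So $\trianglelefteq$ is a well-quasi-order by Kruskal's theorem [17].

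If $T\trianglelefteq T'$ and the two trees have the same type, then the part of $T'$ outside $T''$ is a loop. Corresponding immediate subtrees of $T$ and $T''$ again have the same type. By induction, $T'$ is obtained from $T$ by inserting a loop $K_v$ above each node $v$.

For each complete tree $T$ with $\#T\in b_0+D$, choose $\lambda(T)\in\mathbb N^m$ with $\#T=b_0+\sum_i\lambda_i(T)b_i$. Put $T\le T'$ if $T\trianglelefteq T'$ and $\lambda(T)\le\lambda(T')$ componentwise. A finite product of well-quasi-orders is a well-quasi-order. Hence there are $T_1,\dots,T_s$ such that each of these trees $T'$ satisfies $T_j\le T'$ for some $j$. The inserted loops then satisfy
$$\sum_v\#K_v=\#T'-\#T_j=\sum_i\big(\lambda_i(T')-\lambda_i(T_j)\big)b_i\in D,$$
so $K\in M_{T_j}$. □

**Definition 6** *A* witness *consists of a component $b_0+D$ of $C$, a complete tree $T$ with $\#T\in b_0+D$, and $K,K'\in M_T$ such that $(\operatorname{val}K,\operatorname{val}K')$ is a free pair.*

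**Theorem 4** *If there is no witness, then $L$ is bounded. If there is a witness, then there is $\gamma>1$ such that, for all large $n$, the accepted trees with at most $n$ nodes have at least $\gamma^n$ distinct values. In that case $L$ has exponential growth.*

*Proof.* Suppose there is no witness. Apply Lemma 5 to every component of $C$. For each of the finitely many trees $T$ so obtained, apply Theorem 1 to $\operatorname{val}M_T$. Let $p$ be a common multiple of the resulting integers. By (1) and (3),
$$\delta_p(\operatorname{val}T[K])\le p\,(2k_T+|\operatorname{val}T|)\qquad\text{for all }K\in M_T.$$
So $\delta_p$ is bounded on $L$, and $L$ is bounded by Lemma 1.

Suppose now that $T,K,K'$ form a witness. There is an integer $B$ such that, whenever $n\ge1$ and $J$ is a product of at most $3n+1$ terms from $\{K,K'\}$, the accepted tree $T[J]$ has at most $Bn$ nodes and a value of length at most $Bn$. By Lemma 3 and (3), these values have at least $2^n$ distinct factors altogether. Each has at most $(Bn+1)^2$ factors. Hence there are at least $2^n/(Bn+1)^2$ distinct values, and any $\gamma$ with $1<\gamma<2^{1/B}$ will do.

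Finally, the length of a value is at most a constant times the number of nodes, so $L$ has exponential growth. □

We now count the words with few defects.

**Lemma 6** *For every $p$, the set $\Delta_p=\{(\psi(w),\delta_p(w))\mid w\in L\}$ is effectively semi-linear.*

*Proof.* Take the deterministic automaton whose state is the word formed by the last $p$ letters read, or by all of them if there are fewer. All states are final. For the run $\rho$ on a word $w$, both $\psi(w)$ and $\delta_p(w)$ are linear functions of $\#\rho$. Apply Lemma 4, impose $\#T\in C$, and take the linear image. □

**Lemma 7** *Let $L_{p,r}=\{w\in L\mid\delta_p(w)\le r\}$. The generating series of $f_{L_{p,r}}$ is a computable finite sum of fractions of the form (2).*

*Proof.* Equip the preceding automaton with a counter, taking values $0,\dots,r$, for the defects read so far. The new automaton is deterministic and accepts the words with at most $r$ defects.

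The vector $\#\rho$ of a successful run determines the word $w$ that it reads:

- The sum of its entries is $|w|$.
- The transitions used from states that store fewer than $p$ letters give the first $\min(p,|w|)$ letters.
- The $j$-th defect exists if and only if a transition raising the counter to $j$ is used, and this transition gives its letter. Its position is the number of steps taken from states with counter less than $j$.
- Every other letter repeats the letter $p$ places earlier.

So $w\mapsto\#\rho$ is a bijection from $L_{p,r}$ onto a set $V$, which is effectively semi-linear by Lemma 4. Moreover $\psi(w)=\varphi(\#\rho)$, where the linear map $\varphi$ sends each transition to the Parikh vector of its letter. Note that $\varphi$ sends nonzero non-negative vectors to nonzero vectors.

By Theorem 2, write $V$ as a disjoint union of sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_m$ with independent periods. Each of them contributes the fraction (2) with $c_i=\varphi(v_i)$. □

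We can now prove the main result.

**Theorem 5** *For $L\in\mathcal M$, and in particular for every multiple context-free language, the following conditions are equivalent:*

1. *$L$ does not have exponential growth;*
2. *$L$ is sparse;*
3. *$L$ is bounded;*
4. *$\sum_xf_L(x)z^x$ is a finite sum of fractions of the form (2);*
5. *$f_L$ is a piecewise quasi-polynomial.*

*Proof.* Theorem 4 gives $1\Rightarrow3$. If $L$ is bounded, then $L=L_{p,r}$ for some $p,r$ by Lemma 1, so Lemma 7 gives $3\Rightarrow4$. Theorem 3 gives $4\Rightarrow5$. A piecewise quasi-polynomial is bounded by a polynomial, so $5\Rightarrow2$. The implication $2\Rightarrow1$ is clear. □

**Theorem 6** *Given $G$ and $C$, one can decide whether $L(G,C)$ is sparse. If it is, one can compute the sum of fractions, the regions and the quasi-polynomials of Theorem 5.*

*Proof.* Run Steps 1 and 2 in parallel.

**Step 1.** Enumerate all candidates for a witness. Each is a finite object, and Definition 6 can be checked on it. If a witness is found, answer that $L$ is not sparse.

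**Step 2.** For $p=1,2,\dots$, compute $\Delta_p$ and test whether its last coordinate is bounded. If it is, compute a bound $r$ and go to Step 3.

**Step 3.** Answer that $L$ is sparse. Since $L=L_{p,r}$, Lemma 7 and Theorem 3 give the required descriptions.

By Theorem 4 and Lemma 1, exactly one of the first two steps succeeds, and the answer is correct. □

**Corollary 1** *Let $L\in\mathcal M$ be sparse. Then $L$ has the same Parikh function as some regular language. Moreover, given $L$ and any $L'\in\mathcal M$, one can decide whether $f_L=f_{L'}$.*

*Proof.* By Theorem 5, $L\subseteq u_1^*\cdots u_k^*$ with the $u_i$ nonempty. In the position automaton of this expression, the exponent of $u_i$ in a run is the number of visits to the first position of $u_i$. So Lemma 4 gives a semi-linear set $V$ with $L=\{u_1^{n_1}\cdots u_k^{n_k}\mid (n_1,\dots,n_k)\in V\}$. D'Alessandro and Intrigila [8] proved that every language of this form has the Parikh function of a regular language.

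For the second claim, decide whether $L'$ is sparse. If it is not, then $f_L\ne f_{L'}$. If it is, compare the two rational functions. □

**Remark 2** The arXiv version of [9] states its theorem with hyperplanes through the origin and a finite exceptional set. Affine hyperplanes are in fact needed, because the exceptional set in its Corollary 1 is infinite in general.

For example, let $L=\{a^{n+1}b^n\mid n\ge0\}$. Given finitely many lines through the origin, all points $(n+1,n)$ with $n$ large lie in one of the open cones they determine. A quasi-polynomial that vanishes on this cone outside a line and a finite set is identically zero. So it cannot agree with $f_L$ at these points.

**Remark 3** Theorem 5 fails as soon as a rule may use a variable twice. The rules $S\to(a)$ and $S\to(y_1y_1)(S)$ generate $\{a^{2^n}\mid n\geq 0\}$. This language is sparse, but its Parikh function is not a piecewise quasi-polynomial. The rules
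$$X\to(\varepsilon,a),\quad X\to(y_1,y_2a)(X),\quad X\to(y_1by_2,y_2)(X),\quad S\to(y_1by_2)(X)$$
generate the words $ba^{n_1}\cdots ba^{n_m}$ with $1\le n_1\le\dots\le n_m$. These are counted by the partitions into parts at least $2$, so the growth is intermediate. This is essentially the example of Grigorchuk and Machì [13].

## 5 On the Parikh function of languages that are not sparse

Theorem 4 gives many words of bounded length, but says nothing about a prescribed Parikh vector. We now show that *every* word with many defects has many anagrams in the language. The idea is to apply Theorem 4 to an auxiliary language, which encodes the pieces whose rules cannot be rearranged to give a new value.

The blocks and the frame of a piece $Q$ are those of its value. We write $\delta_p(Q)$ for the sum of $\delta_p$ over the blocks of $Q$.

**Definition 7** *Two pieces with at most one hole are* similar *if they have the same type, the same type of hole (or no hole), the same rule counts, the same frame, and corresponding blocks of equal length. A piece with at most one hole is* rigid *if every piece similar to it has the same value.*

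**Lemma 8** *One can compute from $G$ integers $p,r$ such that $\delta_p(Q)\le r$ for every rigid piece $Q$.*

*Proof.* Fix the type $X$, the type $Y$ of the hole (if any), and the frame. Let $\mathcal Q$ be the set of pieces with these data. There are finitely many such sets, so by the last inequality in (1) it suffices to treat one of them.

Regard the variables $y_j$ of the hole and a new symbol $\diamond$ as additional letters. Encode a piece of value $(\sigma_1,\dots,\sigma_d)$ by the word $\kappa(Q)=\sigma_1\diamond\cdots\sigma_d\,\diamond$. For $Q\in\mathcal Q$ we have
$$\kappa(Q)=w_1e_1\cdots w_se_s,$$
where the $w_j$ are the blocks of $Q$ and $e_1\cdots e_s$ is a fixed word in the additional letters. Put $\operatorname{sg}Q=(\#Q,|w_1|,\dots,|w_s|)$. Two pieces of $\mathcal Q$ are similar exactly when these vectors are equal.

*A grammar for the codes.* Add to $G$ a copy $Z^\circ$ of each nonterminal $Z$, to mark the path to the hole. For each rule $Z\to g(Z_1,\dots,Z_m)$ and each $i$, add the rule $Z^\circ\to g(Z_1,\dots,Z_i^\circ,\dots,Z_m)$. Add a rule without children by which $Y^\circ$ produces the tuple of letters $(y_1,\dots,y_{d(Y)})$. Finally, add a start rule that writes the components of $X^\circ$, each followed by $\diamond$. If there is no hole, only this start rule is added, with $X$ in place of $X^\circ$.

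The complete trees of the resulting grammar $G_1$ correspond to the pieces $Q$ with the given types. Their values are the words $\kappa(Q)$, and $\#Q$ is a linear function of their rule counts.

Let $\mathcal B$ be the automaton for $A^*e_1\cdots A^*e_s$ with states $0,\dots,s$, a loop for each letter of $A$ at each state $j<s$, and a transition reading $e_j$ from $j-1$ to $j$. The lengths $|w_j|$ are linear functions of its transition counts. Lemma 4, applied to $G_1$ and $\mathcal B$, gives a grammar $G_2$ and a linear map $\nu$ such that
$$\{(\operatorname{val}T,\nu(\#T))\mid T\text{ a complete tree of }G_2\}=\{(\kappa(Q),\operatorname{sg}Q)\mid Q\in\mathcal Q\}.\tag{4}$$

*Rigidity is a semi-linear condition.* For $a\in A$, let $O_a$ be the set of pairs $(\operatorname{sg}Q,i)$ such that $Q\in\mathcal Q$ and the $i$-th letter of $\kappa(Q)$ is $a$. Take two copies of $\mathcal B$, with the initial state in the first and the final state in the second. For each $j<s$, add a transition reading $a$ from state $j$ of the first copy to state $j$ of the second. The position at which a run changes copy is the number of steps it takes from states of the first copy. So $O_a$ is effectively semi-linear by Lemma 4.

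Codes of similar pieces have the same length and carry the $e_j$ in the same positions. They therefore differ exactly when they carry different letters of $A$ in some position. Hence $Q\in\mathcal Q$ is rigid if and only if $\operatorname{sg}Q$ belongs to
$$\Omega=\{\omega\mid\text{there are no }i\text{ and }a\ne b\text{ with }(\omega,i)\in O_a\cap O_b\}.$$
This set is effectively semi-linear by Theorem 2.

*The rigid codes form a bounded language.* By (4), the language $R=L(G_2,\nu^{-1}(\Omega))$ consists of the codes of the rigid pieces of $\mathcal Q$. By rigidity, the value of an accepted tree $T$ is determined by $\nu(\#T)$, hence by $\#T$. So the accepted trees with at most $n$ nodes have only polynomially many values. By Theorem 4, $R$ is bounded.

Step 2 in the proof of Theorem 6 now finds $p,r$ with $\delta_p\le r$ on $R$. By (1), $\delta_p(Q)\le\delta_p(\kappa(Q))\le r$ for every rigid $Q\in\mathcal Q$. □

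**Lemma 9** *One can compute from $G$ integers $p,c\ge1$ with the following property. For every complete tree $T$, the complete trees $T'$ with $\#T'=\#T$ have at least $2^{\lfloor\delta_p(\operatorname{val}T)/c\rfloor}$ distinct values.*

*Proof.* Take $p,r$ from Lemma 8. Let $N\ge1$ bound the dimensions, the number of children of a rule, and the total length of the pattern of a rule. Put $r'=N(r+p)$ and $c=2(r'+2pN)$.

We remove pieces from $T$ one at a time, each leaving a hole. For a remaining node $v$, let $Q_v$ be the piece formed by $v$ and its remaining descendants. As long as some $v$ has $\delta_p(Q_v)>r$, choose a deepest such $v$ and remove $Q_v$.

When $Q_v$ is removed, the piece at each remaining child of $v$ has at most $r$ defects. The blocks of $Q_v$ are concatenations of the blocks of these pieces and of the letters of the rule at $v$, each used once. Junctions occur only between consecutive symbols of the pattern of that rule, so there are at most $N$ of them. By (1),
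$$r<\delta_p(Q_v)\le r'.$$

Let $n$ be the number of removed pieces. The final remainder has at most $r$ defects. Each hole of these $n+1$ pieces is filled in $T$ by a different removed piece, so there are $n$ holes in all. The pieces thus have at most $N(2n+1)$ blocks. By (F) and (1),
$$\delta_p(\operatorname{val}T)\le nr'+r+pN(2n+1)\le(n+1)\,c/2.$$
Put $m=\lfloor\delta_p(\operatorname{val}T)/c\rfloor$. Then $n\ge2m-1$. At most $\lfloor n/2\rfloor$ pieces have two or more holes. So at least $\lceil n/2\rceil\ge m$ removed pieces have at most one hole; let $Q_1,\dots,Q_m$ be such pieces.

By Lemma 8, no $Q_i$ is rigid. Choose $Q_i'$ similar to $Q_i$ with a different value. For $I\subseteq\{1,\dots,m\}$, let $T_I$ be obtained from $T$ by replacing $Q_i$ with $Q_i'$ for all $i\in I$. Then $T_I$ is a complete tree and $\#T_I=\#T$.

These replacements preserve frames and lengths of blocks. By (F), each block occupies the same interval of positions in all the words $\operatorname{val}T_I$. Since $Q_i$ and $Q_i'$ differ in some block, the word $\operatorname{val}T_I$ determines $I$. This gives $2^m$ distinct values. □

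**Theorem 7** *Let $L=L(G,C)$, and let $p,c$ be the integers of Lemma 9, which do not depend on $C$. For $x\in\psi(L)$, put*
$$h(x)=\max\{\delta_p(w)\mid w\in L,\ \psi(w)=x\}.$$
*Then:*

1. *the graph of $h$ is effectively semi-linear;*
2. *for every $x\in\psi(L)$,* $\quad 2^{\lfloor h(x)/c\rfloor}\le f_L(x)\le t^p\,(t|x|+1)^{h(x)}$;
3. *for every $r$, one can compute a piecewise quasi-polynomial that agrees with $f_L$ outside the set $\{x\in\psi(L)\mid h(x)>r\}$.*

*Proof.* The graph of $h$ is Presburger definable from the set $\Delta_p$ of Lemma 6. This proves the first claim.

For the lower bound, take an accepted tree $T$ whose value has Parikh vector $x$ and $h(x)$ defects. Every complete tree with the same rule counts is accepted, and its value has Parikh vector $x$. Now apply Lemma 9.

For the upper bound, a word of length $|x|$ is determined by its first $\min(p,|x|)$ letters and by the pairs (position, letter) of its defects. There are at most $t|x|$ possible pairs, hence at most $(t|x|+1)^{h(x)}$ sets of at most $h(x)$ pairs.

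Finally, outside the set in the third claim, $f_L$ agrees with $f_{L_{p,r}}$. Lemma 7 and Theorem 3 complete the proof. □

**Corollary 2** *Let $L\in\mathcal M$ and let $U\subseteq\mathbb N^t$ be semi-linear. Exactly one of the following holds, and one can decide which:*

1. *$f_L$ agrees on $U$ with a piecewise quasi-polynomial;*
2. *there are $x,x'\in\mathbb N^t$ such that $x+nx'\in U$ and $f_L(x+nx')\ge2^n$ for all $n\geq 0$.*

*Proof.* The two cases exclude each other, since a piecewise quasi-polynomial is bounded by a polynomial. One can decide whether $h$ is bounded on $U\cap\psi(L)$. If it is, the third claim of Theorem 7 gives the first case.

Otherwise, the semi-linear graph of $h$ over $U\cap\psi(L)$ contains a progression $(x,e)+\mathbb N(x'',e')$ with $e'\ge1$. Put $x'=cx''$. Then $h(x+nx')\ge cn$, and the lower bound of Theorem 7 gives the second case. □

**Remark 4** Both bounds in Theorem 7 are attained, up to a constant factor in the exponent. Let $L=\{a_1,a_2\}^*a_3^*$, so that $f_L(x)=\binom{x_1+x_2}{x_1}$. At $x=(m,m,n)$, the value $h(x)$ has order $m$, and $f_L(x)\le4^m$ for all $n$. At $x=(m,n,0)$ with $n\ge m^2$, one has $h(x)\le2m$ and $f_L(x)\ge n^{m/2}$.

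## Appendix of Section 3

The two constructions below are standard (cf. [22]). We include them because we need to keep track of the rule counts.

**Proof of Lemma 4.** The nonterminals of $G'$ are a new start symbol and the tuples $(X;(q_1,q_1'),\dots,(q_d,q_d'))$, of dimension $d=d(X)$, where the $q_s,q'_s$ are states.

Consider such a tuple and a rule $X\to g(X_1,\dots,X_m)$. Choose a pair of states $(q_{ij},q_{ij}')$ for each variable $y_{ij}$, and regard the variable as an edge from $q_{ij}$ to $q_{ij}'$. For each occurrence of a letter in $g$, choose a transition reading that letter. Require that the $s$-th component of $g$ become a path from $q_s$ to $q_s'$; for an empty component this means $q_s=q_s'$.

Each such choice gives a rule of $G'$. Its pattern is $g$, and its $i$-th child is $X_i$ together with the pairs $(q_{ij},q_{ij}')$. The map $\mu$ sends this rule to the unit vector of the original rule, paired with the vector counting the chosen transitions. For each initial state $q$ and final state $q'$, add a start rule that returns the value of $(S;(q,q'))$, and let $\mu$ vanish on it.

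By induction on trees, a tree of $G'$ without holes, of type $(X;(q_1,q_1'),\dots,(q_d,q_d'))$, amounts to a tree $T$ of $G$ of type $X$ together with, for each $s$, a path from $q_s$ to $q_s'$ reading the $s$-th component of $\operatorname{val}T$. The two trees have the same value. Since each variable occurs exactly once, $\mu$ counts exactly the rules of $T$ and the transitions of these paths. This proves the equality of sets.

The last claim follows from Parikh's theorem, applied to the context-free grammar obtained from $G'$ by forgetting the patterns. □

**Lemma 10** *The class $\mathcal M$ does not change if each variable of a rule is only required to occur at most once. The conversion is effective.*

*Proof.* Use the nonterminals $(X,I)$, of dimension $|I|$, for $I\subseteq\{1,\dots,d(X)\}$. The start nonterminal is $(S,\{1\})$. For each rule $X\to g(X_1,\dots,X_m)$ and each $I$, form a rule for $(X,I)$ by keeping the components of $g$ indexed by $I$. Its $i$-th child is $(X_i,I_i)$, where $I_i$ is the set of $j$ such that $y_{ij}$ occurs in a kept component. In the new rule every variable occurs exactly once.

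The sets $I$ are determined from the root downwards. So forgetting them is a bijection between the complete trees of the two grammars, and it preserves values. It acts linearly on rule counts, and we replace $C$ with its inverse image under this linear map. □
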